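\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Frequency cone sum rule and optimal causality bounds for the spectrum of a relativistic fluid}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines how much of the density fluctuation spectrum of a causal medium lies outside the \textit{frequency cone} $|\omega|\le cq$. For every causal medium with bounded static susceptibility, this intensity, integrated over $\ln q$, is fixed exactly by the hydrodynamic and collisionless line shapes. The sum rule yields the optimal bound for each band of wave numbers and a complete list of the collisionless spectra compatible with a given Rayleigh-Brillouin triplet. For kinetic and Israel-Stewart type theories an optimal pointwise envelope is also found. For such theories with finitely many fields the sum rule is necessary and sufficient for a causal density response. Modified Eckart's theory fails the resulting test.
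\end{abstract}

\section{Introduction}

Eckart's theory of a relativistic fluid is unstable \cite{HL}, and much work has gone into deciding which of its replacements are causal. Brun-Battistini and Sandoval-Villalbazo \cite{BS} proposed to read the answer from the Rayleigh-Brillouin spectrum. They regarded frequency shifts larger than $cq$, where $q$ is the wave number, as forbidden. On this basis they classified Eckart's formalism as non-causal and a modified version of it as causal.

The criteria established since then mostly concern the modes $\omega(q)$, not their intensities. Causality and stability require $\Im\omega\le c|\Im q|$ at complex $q$ \cite{H1,G1}, which bounds the transport coefficients \cite{H2}. These bounds have been sharpened for undamped modes \cite{CMM,PS}, for purely relaxational theories \cite{G2} and for models with finitely many fields \cite{Ser}. At real $q$, on the other hand, any stable dispersion relation occurs in some causal theory \cite{G3}. For the response function itself, the closest results are Leontovich's dispersion relations along superluminal lines of the $(\omega,q)$ plane \cite{Leo} and their combination with positivity \cite{C1,C2}. They are our starting point.

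In this paper the forbidden region of Ref.~\cite{BS} is replaced by an exact law for real frequencies and wave numbers. Let $W(q,w)$ be the fraction of the intensity with $|\omega|>wq$. Let $\nu_0$ and $\nu_\infty$ be the distributions of the phase velocity $v=\omega/q$ in the limits $q\to0$ and $q\to\infty$. We prove that in a causal medium both limits exist and that, for $w>c$,
\begin{equation}
I(w)\equiv\int_0^\infty W(q,w)\,\frac{dq}{q}
=\frac12\int\ln(w^2-v^2)\,\big[\nu_0(dv)-\nu_\infty(dv)\big].
\label{sum}
\end{equation}
No equation of motion, isolated pole or spectral gap is assumed. To our knowledge this identity is new, as are the optimal bounds and the converse obtained below.

In section 2 causal media are defined. In section 3 the spectrum of modified Eckart's formalism is calculated. Section 4 contains the proof of Eq.~(\ref{sum}), and section 5 the optimal bounds. In section 6 the sum rule is shown to be an exact test and the formalisms are compared. Final remarks are given in section 7.

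\section{Linearized fluctuations in a causal medium}

Consider a homogeneous, isotropic medium, and let $q$ be the wave number along a fixed axis. The normalized density correlation function and its Laplace transform are \cite{berne}
\begin{equation}
C(t,q)=\int e^{-i\omega t}\mu_q(d\omega),\qquad
F(s,q)=\int_0^\infty e^{-st}C(t,q)\,dt=\int\frac{\mu_q(d\omega)}{s+i\omega}.
\end{equation}
The spectrum $\mu_q$ may contain sharp lines. Its density, where it has one, is denoted by $S(\omega,q)$. We speak of a \textbf{causal medium} when
\begin{itemize}
\item[(i)] $\mu_q$ is an even probability measure and $\mu_{-q}=\mu_q$;
\item[(ii)] the particle number is conserved, $\mu_0=\delta_0$;
\item[(iii)] $C(t,q)$ is an entire function of $q$, with $|C(t,q)|\le e^{c|t||\Im q|}$.
\end{itemize}
Since $|C|\le1$ for real $q$, the Paley-Wiener-Schwartz and Phragm\'en-Lindel\"of theorems show that (iii) holds exactly when the correlation vanishes for $|x|>c|t|$. The same is true in three dimensions, because $|\Im\sqrt{\mathbf q\cdot\mathbf q}|\le|\Im\mathbf q|$.

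Fluids with static correlations are included as follows. Let $\Phi(t,q)$ be the Kubo relaxation function and $\chi(q)=\Phi(0,q)$ the static susceptibility. Causality then constrains only the time-integrated response, $\chi-\Phi$. If $\chi_*=\sup_q\chi(q)$ is finite, the function $C=1-(\chi-\Phi)/\chi_*$ satisfies (i)--(iii). Its spectrum is that of $\Phi/\chi_*$ plus a line at $\omega=0$. All our results therefore hold with the inelastic intensity measured in units of $\chi_*$.

Linearized kinetic theory and Israel-Stewart theory can be written, by Onsager reciprocity, in the form \cite{G2}
\begin{equation}
\partial_t\Psi+V\partial_x\Psi+\sigma\Psi=0,\qquad
C(t,q)=\langle\phi,e^{-|t|(\sigma+iqV)}\phi\rangle .
\label{relax}
\end{equation}
Here $\sigma\ge0$ and $V$ are self-adjoint, $V$ is bounded, and the density is represented by a unit vector $\phi$ with $\sigma\phi=0$. A parity operator fixes $\phi$, commutes with $\sigma$ and anticommutes with $V$. We call this a \textbf{relaxation system}, and denote by $P$ the projector onto $\ker\sigma$.

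Parity makes $C$ even in $q$, and taking adjoints then shows that it is real. Also $\Re F\ge0$ for real $q$ and $\Re s>0$, so (i) and (ii) hold. The exponential in Eq.~(\ref{relax}) has norm at most $e^{\|V\||t||\Im q|}$. Thus a relaxation system with $\|V\|\le c$ is a causal medium.

\section{Fluctuation spectrum with modified Eckart's formalism}

In Fourier space, the modified equations considered in Ref.~\cite{BS} are
\begin{align}
&\delta\dot n+n_o\,\delta\theta=0,\\
&\rho_o\,\delta\dot\theta-q^2k\,(T_o\delta n+n_o\delta T)+Aq^2\delta\theta
+\frac{q^2}{c^2}\big(L_{TT}\,\delta\dot T+L_{nT}\,\delta\dot n\big)=0,\\
&\delta\dot T+\beta\,\delta\theta+\frac{q^2}{n_oc_n}\big(L_{TT}\,\delta T+L_{nT}\,\delta n\big)=0 .
\end{align}
Here $\theta$ is the expansion rate, $k$ Boltzmann's constant, $A>0$ the longitudinal viscosity and $c_n$ the specific heat. The heat flux coefficients are $L_{TT}>0$ and $L_{nT}$. The value of the constant $\beta$ will play no role.

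As usual \cite{berne}, $C$ is the solution $\delta n$ with initial values $\delta n=1$, $\delta\theta=\delta T=0$. A Laplace transform and Cramer's rule give
\begin{equation}
sF(s,q)=1-\frac{m(q)\,s+b_4q^4}{s^3+b_2q^2s^2+(b_3q^4+b_1q^2)s+b_4q^4},
\label{FE}
\end{equation}
with constant coefficients $b_j$. We shall need only
\begin{equation}
b_3=\frac{AL_{TT}}{\rho_on_oc_n}>0,\qquad
m(q)=-\partial_t^2C(0^+,q)=\frac{n_okT_o}{\rho_o}\,q^2+\frac{L_{TT}L_{nT}}{\rho_oc_nc^2}\,q^4 .
\label{mE}
\end{equation}

\section{The Rayleigh-Brillouin spectrum and the frequency cone sum rule}

In this section the medium is causal. For $q>0$, let $\nu_q$ be the distribution of $v=\omega/q$ under $\mu_q$.

\paragraph{The second moment.}
An entire function of exponential type $\tau$ that is bounded by $1$ on the real axis has second derivative bounded there by $\tau^2$ (Bernstein's inequality \cite{Boas}). Since $C(t,0)=1$ and $C$ is even in $q$, we obtain
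$\int(1-\cos\omega t)\,\mu_q(d\omega)\le c^2q^2t^2/2$.
Dividing by $t^2$ and using Fatou's lemma gives a relativistic bound on the $f$-sum,
\begin{equation}
\int v^2\,\nu_q(dv)\le c^2 .
\label{mom}
\end{equation}

\paragraph{The spectrum along a ray.}
By (iii), $F$ is analytic in the tube $\Re s>c|\Im q|$, where
\begin{equation}
|F(s,q)|\le\frac1{\Re s-c|\Im q|}.
\label{tube}
\end{equation}
For real arguments and $\epsilon>0$, the function $S_\epsilon(\omega,q)=\pi^{-1}\Re F(\epsilon-i\omega,q)\ge0$ is the convolution of $\mu_q$ with a Lorentzian of width $\epsilon$. Following Refs.~\cite{Leo,C1}, fix $w>c$ and restrict $F$ to a line:
\[
f_{w,\epsilon}(s)=F(s+\epsilon,\,is/w).
\]
By Eq.~(\ref{tube}) this function is analytic and bounded for $\Re s\ge0$. At $s=-i\omega$ its real part is $\pi S_\epsilon(\omega,\omega/w)\ge0$. Poisson's formula then gives $\Re f_{w,\epsilon}\ge0$ throughout the half plane. Moreover $s|f_{w,\epsilon}(s)|\le w/(w-c)$ for $s>0$. These two inequalities survive the limit $\epsilon\to0$, so the Herglotz representation theorem gives
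\begin{equation}
F(s,is/w)=\int\frac{\Lambda_w(d\omega)}{s+i\omega},
\label{ray}
\end{equation}
with a positive measure $\Lambda_w$ of mass at most $w/(w-c)$.

The measures $S_\epsilon(\omega,\omega/w)\,d\omega$ represent $f_{w,\epsilon}$ in the same way and obey the same mass bound. Their transforms converge, so they converge to $\Lambda_w$ against continuous functions of compact support. In particular $\Lambda_w$ is even.

\paragraph{The two limiting line shapes.}
The functions $F_\lambda(s,q)=\lambda F(\lambda s,\lambda q)$ all obey Eq.~(\ref{tube}) and so form a normal family. For $s>0$, Eq.~(\ref{ray}) gives
\begin{equation}
\lim_{\lambda\to0}F_\lambda(s,is/w)=\frac{\Lambda_w(\{0\})}{s},\qquad
\lim_{\lambda\to\infty}F_\lambda(s,is/w)=\frac{\Lambda_w(\mathbb R)}{s}.
\label{lim}
\end{equation}
The points $(s,is/w)$ fill an open part of the plane where $s$ is real and $q$ imaginary. An analytic function on the tube is determined by its values there. Hence $F_\lambda$ has analytic limits $F_0$ and $F_\infty$ in the whole tube.

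For $q>0$ we have $F_\lambda(s,q)=\int\nu_{\lambda q}(dv)/(s+iqv)$, and the measures $\nu_q$ are tight by Eq.~(\ref{mom}). They therefore converge weakly to even probability measures $\nu_0$ and $\nu_\infty$, with
\[
F_j(1,q)=\int\frac{\nu_j(dv)}{1+q^2v^2},\qquad j=0,\infty .
\]
The left side is analytic for $|q|<1/c$. Differentiating with respect to $q^2$ and letting $q\to0$ shows, by monotone convergence, that its Taylor coefficients are $(-1)^n\int v^{2n}d\nu_j$. It follows that $\nu_j$ is supported in $[-c,c]$. We may thus set $q=i/w$, and Eq.~(\ref{lim}) becomes
\begin{equation}
\Lambda_w(\{0\})=G_0(w),\qquad \Lambda_w(\mathbb R)=G_\infty(w),\qquad
G_j(w)\equiv\int\frac{w^2\,\nu_j(dv)}{w^2-v^2}.
\label{G}
\end{equation}
In particular $G_\infty\ge G_0$, and the mass of $\Lambda_w$ on $\omega>0$ is $(G_\infty-G_0)/2$.

\paragraph{Summing over rays.}
Let $h(\omega,q)$ be continuous, with compact support in the region $\omega>cq>0$. In $\iint hS_\epsilon\,d\omega\,dq$ substitute $q=\omega/w$ and let $\epsilon\to0$. The mass bounds justify dominated convergence, and
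\[
\int_0^\infty dq\int h(\omega,q)\,\mu_q(d\omega)
=\int_c^\infty\frac{dw}{w^2}\int_{\omega>0}\omega\,h(\omega,\omega/w)\,\Lambda_w(d\omega).
\]
This is an equality between two measures on that region, so it extends to every Borel function $h\ge0$ there. Take $h=g(\omega/q)/q$ with $g\ge0$, and add the equal contribution of negative frequencies:
\begin{equation}
\int_0^\infty\frac{dq}{q}\int_{|v|>c}g(|v|)\,\nu_q(dv)
=\int_c^\infty g(x)\,\big[G_\infty(x)-G_0(x)\big]\frac{dx}{x}.
\label{master}
\end{equation}
When $g$ is the indicator of $(w,\infty)$, the last integral is elementary and gives Eq.~(\ref{sum}).

\begin{result}\label{R1}
In every causal medium the line shapes $\nu_0$ and $\nu_\infty$ exist and are supported in $[-c,c]$. The \textbf{frequency cone sum rule} (\ref{sum}) holds for all $w>c$. By monotone convergence it also holds at $w=c$ if $\int\ln(c^2-v^2)\,d\nu_0$ is finite.
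\end{result}

In a simple fluid the widths of the three peaks are of order $q^2$, so $\nu_0$ is the Rayleigh-Brillouin triplet
\begin{equation}
\nu_0=(1-a)\,\delta_0+\frac a2\,(\delta_{c_s}+\delta_{-c_s}).
\label{trip}
\end{equation}
Here $0<c_s<c$ is the speed of sound and $0<a\le1$ is the weight of the Brillouin doublet.

Both limits are explicit for a relaxation system. For $w>\|V\|$ put $B=1-V/w>0$. Then
\begin{equation}
F(s,is/w)=\langle\phi,(\sigma+sB)^{-1}\phi\rangle=\int_{\Gamma\ge0}\frac{r_w(d\Gamma)}{s+\Gamma},
\label{debye}
\end{equation}
where $r_w$ is the spectral measure of $B^{-1/2}\sigma B^{-1/2}$ in the vector $B^{-1/2}\phi$. The projector onto the kernel of this operator is $B^{1/2}P(PBP)^{-1}PB^{1/2}$, the inverse being taken on $\ker\sigma$. Comparison with Eqs.~(\ref{lim}) and (\ref{G}) gives
\begin{equation}
G_\infty=r_w([0,\infty))=\langle\phi,B^{-1}\phi\rangle,\qquad
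G_0=r_w(\{0\})=\langle\phi,(PBP)^{-1}\phi\rangle .
\label{GB}
\end{equation}
Expanding in $1/w$ shows that $\nu_\infty$ and $\nu_0$ are the spectral measures of $V$ and $PVP$ in the vector $\phi$. Thus \textbf{$I(w)$ depends on the collisions only through their conservation laws}.

\section{Optimal bounds outside the frequency cone}

\subsection{One wave number}

At a single wave number $q_*>0$, Eq.~(\ref{mom}) is the only restriction. Let $\mu$ be any even probability measure with second moment at most $c^2q_*^2$. On $L^2(\mu)$ let $M$ be multiplication by $\omega$, and put
\begin{equation}
\phi=1,\qquad \zeta=M\phi/q_*,\qquad V=|\phi\rangle\langle\zeta|+|\zeta\rangle\langle\phi|,\qquad H=M-q_*V .
\label{one}
\end{equation}
Then $\zeta\perp\phi$, $\|V\|=\|\zeta\|\le c$ and $H\phi=0$. Consequently $C=\langle\phi,e^{-it(H+qV)}\phi\rangle$ obeys (ii) and (iii). The reflection $\omega\to-\omega$ reverses both $H$ and $V$, while $2|\phi\rangle\langle\phi|-1$ reverses only $V$. Both fix $\phi$, which proves (i). This causal medium has $\mu_{q_*}=\mu$.

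This settles how wide a Rayleigh peak can be. Suppose the spectrum contains a line of weight $p$ whose profile $S_R$ has maximum $h$ and satisfies $S_R\ge h/2$ for $|\omega|<\Delta$. Then
\[
\int\Big(\omega^2-\frac{\Delta^2}{4}\Big)S_R\,d\omega\ \ge\
2h\int_0^{\Delta/2}\Big(\omega^2-\frac{\Delta^2}{4}\Big)d\omega
+h\int_{\Delta/2}^{\Delta}\Big(\omega^2-\frac{\Delta^2}{4}\Big)d\omega=0 ,
\]
and Eq.~(\ref{mom}) gives
\begin{equation}
\Delta\le 2cq/\sqrt p .
\label{width}
\end{equation}
Equality is reached by applying Eq.~(\ref{one}) to the profile equal to $h$ for $|\omega|<\Delta/2$ and to $h/2$ for $\Delta/2<|\omega|<\Delta$, with the remaining weight placed at $\omega=0$.

\subsection{A band of wave numbers}

Let $E\subset(0,\infty)$ have finite logarithmic length $\ell=\int_E dq/q$, and let $y\ge w>c$. Apply the inequality $1\le v^2/y^2+(1-v^2/y^2)_+$ on the set $|v|>w$. We bound the first term with Eq.~(\ref{mom}). For the second we use Eq.~(\ref{master}), together with $G_\infty(x)-G_0(x)\le c^2/(x^2-c^2)$. This gives
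\begin{align*}
\int_EW(q,w)\frac{dq}q&\le\frac{c^2\ell}{y^2}+\int_w^y\Big(1-\frac{x^2}{y^2}\Big)\frac{c^2\,dx}{x(x^2-c^2)}\\
&=\frac{c^2}{y^2}\Big[\ell-\frac12\ln\frac{y^2-c^2}{w^2-c^2}\Big]+\frac12\ln\frac{1-c^2/y^2}{1-c^2/w^2}.
\end{align*}
The choice $y^2-c^2=e^{2\ell}(w^2-c^2)$ cancels the bracket and leaves
\begin{equation}
\int_EW(q,w)\,\frac{dq}{q}\ \le\ -\frac12\ln\Big[1-\frac{c^2}{w^2}\big(1-e^{-2\ell}\big)\Big].
\label{band}
\end{equation}

Now let $E=(q_1,q_2)$. Apply Eq.~(\ref{one}) at $q_*=q_2$ to the measure with weight $c^2/2w^2$ at each of $\pm wq_2$ and the rest at zero. Then $H+qV$ is a tridiagonal $3\times3$ matrix with zero diagonal and off-diagonal entries $cq$ and $\omega_p=q_2\sqrt{w^2-c^2}$. The spectrum consists of a central line and a plasma doublet at $\pm\Omega$, where $\Omega^2=\omega_p^2+c^2q^2$. The doublet has weight $c^2q^2/\Omega^2$, and $\Omega>wq$ for $q<q_2$. The left side of Eq.~(\ref{band}) is therefore $\ln[\Omega(q_2)/\Omega(q_1)]$, which equals the right side.

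\begin{result}\label{R2}
Every causal medium obeys Eq.~(\ref{band}), for all $w>c$ and all measurable sets $E$ of logarithmic length $\ell$. For each $w$ and each band $(q_1,q_2)$ there is a causal medium that attains the bound.
\end{result}

\subsection{A prescribed Rayleigh-Brillouin triplet}

If $\nu_0$ is the triplet (\ref{trip}), the inequality $G_\infty\ge G_0$ says that $\nu=\nu_\infty$ satisfies
\begin{equation}
\int\frac{v^2\,\nu(dv)}{w^2-v^2}\ \ge\ \frac{a\,c_s^2}{w^2-c_s^2}\qquad\text{for all }w>c .
\label{sub}
\end{equation}
This is an analogue, for intensities, of the subcharacteristic condition on speeds \cite{CLL}. We now show that it is also sufficient. The underlying operator statement belongs to the dilation theory of Davidson and Kennedy \cite{DK}, but a direct construction is possible.

Set $c=1$ and $v_1=\sqrt a\,c_s$. Let $\nu$ be an even probability measure on $[-1,1]$ that obeys Eq.~(\ref{sub}). We first find a real odd function $\psi\in L^2(\nu)$ with
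\begin{equation}
\int v\psi\,d\nu=v_1,\qquad X\equiv\int\psi^2d\nu-1\le0,\qquad
Y\equiv\int(1-v^2)\psi^2d\nu-(1-c_s^2)\le0 .
\label{psi}
\end{equation}
For $0\le\xi<1$ define
\[
J(\xi)=\int\frac{v^2\,d\nu}{1-\xi v^2},\qquad \psi_\xi=\frac{v_1\,v}{J(\xi)(1-\xi v^2)} .
\]
Each $\psi_\xi$ meets the first condition. By Eq.~(\ref{sub}) with $\xi=1/w^2$, its values of $X$ and $Y$ obey
\[
(1-\xi)X+\xi Y=\frac{v_1^2}{J(\xi)}-(1-\xi c_s^2)\le0 .
\]
If $Y\le0$ at $\xi=0$, or if $Y=0$ at some $\xi<1$, the corresponding $\psi_\xi$ solves Eq.~(\ref{psi}). Otherwise, by continuity, $Y>0$ for all $\xi$. In that case $-1\le X\le0$ and $Y\le(1-\xi)/\xi$. A weak limit point of $\psi_\xi$ as $\xi\to1$ then solves Eq.~(\ref{psi}), because $X$ and $Y$ are weakly lower semicontinuous.

Take the space $L^2(\nu)\oplus\mathbb C^2\oplus\mathbb C^2$. On the first summand let $\phi=1$, let $V$ be multiplication by $v$, and let parity be $v\to-v$. On each $\mathbb C^2$ let $V$ exchange an even and an odd unit vector. Add to $\psi$ a multiple of the odd vector of the first $\mathbb C^2$ so as to obtain a unit vector $u$. Then
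\[
\langle\phi,Vu\rangle=v_1,\qquad \|Vu\|^2=1-\int(1-v^2)\psi^2d\nu\ge c_s^2 .
\]
The even vector $Vu-v_1\phi$ thus has norm at least $\sqrt{1-a}\,c_s$. Combining it with the even vector of the second $\mathbb C^2$, we find an even unit vector $e\perp\phi$ with $\langle e,Vu\rangle=\sqrt{1-a}\,c_s$.

Let $P$ project onto the span of $\phi,e,u$, and put $\sigma=\Gamma(1-P)$ with $\Gamma>0$. The operator $PVP$ couples $u$ to $\sqrt a\,\phi+\sqrt{1-a}\,e$ with strength $c_s$, and annihilates the orthogonal combination of $\phi$ and $e$. This relaxation system therefore has the triplet (\ref{trip}) as $\nu_0$, and has $\nu_\infty=\nu$.

\begin{result}\label{R3}
An even probability measure $\nu$ on $[-c,c]$ is the collisionless line shape of a causal medium with the triplet (\ref{trip}) if and only if it obeys Eq.~(\ref{sub}). Through Eq.~(\ref{sum}), these measures give all the functions $I(w)$ compatible with the triplet. In particular,
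\begin{equation}
I(w)\le\frac12\ln\frac{w^2}{w^2-c^2}+\frac a2\ln\Big(1-\frac{c_s^2}{w^2}\Big),
\end{equation}
and $\nu=(\delta_c+\delta_{-c})/2$ attains this bound for all $w$ at once.
\end{result}

\subsection{A pointwise envelope for relaxation systems}

Consider a relaxation system with $\|V\|\le c$. For $|\omega|>cq>0$ the operator $\sigma-i\omega+iqV$ is invertible, because its imaginary part is strictly definite. The spectrum thus has a continuous density outside the cone. By Eq.~(\ref{debye}) with $w=|\omega|/q$,
\[
S(\omega,q)=\frac1\pi\int_{\Gamma>0}\frac{\Gamma\,r_w(d\Gamma)}{\Gamma^2+\omega^2}.
\]
Up to a Lorentz factor, these $\Gamma$ are the relaxation rates in a moving frame studied in Ref.~\cite{G2}. Their total weight is $G_\infty-G_0$ by Eq.~(\ref{GB}), and $\Gamma/(\Gamma^2+\omega^2)\le1/(2|\omega|)$. For the triplet (\ref{trip}) we obtain
\begin{equation}
S(\omega,q)\le\frac{q^2}{2\pi|\omega|}\left[\frac{c^2}{\omega^2-c^2q^2}-\frac{a\,c_s^2}{\omega^2-c_s^2q^2}\right],\qquad|\omega|>cq .
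\label{env}
\end{equation}

To reach equality take four orthonormal vectors, with $\phi,e$ even and $u,j$ odd. Define $\alpha\in(0,\pi/2)$ and $c'$ by $c\cos\alpha=\sqrt a\,c_s$ and $c'\sin\alpha=\sqrt{1-a}\,c_s$. Then $c'<c$, since $c_s<c$. Let $V$ couple $\phi$ to $u\cos\alpha+j\sin\alpha$ with strength $c$, and $e$ to $u\sin\alpha-j\cos\alpha$ with strength $c'$. Let $\sigma=\Gamma_*|j\rangle\langle j|$.

This system has $\|V\|=c$, $\nu_\infty=(\delta_c+\delta_{-c})/2$ and the triplet (\ref{trip}). As $\sigma$ has rank one, the part of $r_w$ on $\Gamma>0$ is a single atom at $\Gamma_*\langle j,B^{-1}j\rangle$. Choosing $\Gamma_*$ so that this rate equals $|\omega|$ gives equality in Eq.~(\ref{env}).

\begin{result}\label{R4}
Every relaxation system with $\|V\|\le c$ and triplet (\ref{trip}) obeys Eq.~(\ref{env}), whatever its transport coefficients and relaxation times. For each $a$, each $c_s$ and each point outside the cone, a system of four fields attains the bound.
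\end{result}

\section{The causality test}

Consider now a relaxation system with finitely many fields and no restriction on $\|V\|$. Section 4 applies with $\|V\|$ in place of $c$, so $\nu_\infty$ and $\nu_0$ are still the spectral measures of $V$ and $PVP$. If either has weight outside $[-c,c]$, the system is non-causal by Result~\ref{R1}. Suppose that neither has.

For all but finitely many $w>c$, the matrix $B=1-V/w$ and its block $B_{00}$ on $\ker\sigma$ are invertible, though possibly indefinite. We still have $G_\infty=\langle\phi,B^{-1}\phi\rangle$ and $G_0=\langle\phi,B_{00}^{-1}\phi\rangle$. Label the complement of $\ker\sigma$ by $1$, and put $z=B_{10}B_{00}^{-1}\phi$ and $\Sigma=B_{11}-B_{10}B_{00}^{-1}B_{01}$. Block inversion gives
\begin{equation}
F(s,is/w)=\frac{G_0}{s}+\langle z,(\sigma_{11}+s\Sigma)^{-1}z\rangle
=\frac{G_0}{s}+\sum_i\frac{d_i}{1+s\tau_i},\qquad d_i>0 .
\label{pf}
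\end{equation}
The $\tau_i$ are eigenvalues of $\sigma_{11}^{-1/2}\Sigma\,\sigma_{11}^{-1/2}$, so they are real and nonzero. Letting $s\to\infty$, and separately integrating the real part over $s=-i\omega$, we find
\begin{equation}
G_\infty-G_0=\sum_i\frac{d_i}{\tau_i},\qquad
N(w)\equiv\int S(\omega,\omega/w)\,d\omega=\sum_i\frac{d_i}{|\tau_i|}.
\label{N}
\end{equation}
The density $S$ contributes $\int_w^\infty N(x)\,dx/x$ to $I(w)$, and sharp lines can only add to this. Since $N\ge G_\infty-G_0$, the left side of Eq.~(\ref{sum}) is never smaller than the right side.

Suppose that the two sides are equal for all $w>c$. Then for almost every $w$ all the $\tau_i$ are positive, and Eqs.~(\ref{pf}) and (\ref{N}) give
\[
0<F(s,is/w)\le G_\infty(w)/s\qquad(s>0).
\]
By Fubini's theorem, for almost every $\kappa>0$ the rational function $F(s,i\kappa)$ obeys this bound at almost every $s>c\kappa$. It therefore has no pole there. Its poles are the negatives of those eigenvalues of the Hermitian matrix $\sigma-\kappa V$ that carry weight in $\phi$. These eigenvalues are thus at least $-c\kappa$, so that
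\[
0<C(t,i\kappa)\le e^{c\kappa|t|}.
\]
By continuity this holds for every $\kappa>0$.

The function $e^{ic|t|q}C(t,q)$ is now of exponential type and bounded by $1$ on the real axis and on the positive imaginary axis. The Phragm\'en-Lindel\"of theorem \cite{Boas}, applied in the two quadrants, bounds it by $1$ in the upper half plane. Since $C$ is even in $q$, this is condition (iii).

\begin{result}\label{R5}
A relaxation system with finitely many fields is a causal medium \textbf{if and only if} $\nu_0$ and $\nu_\infty$ are supported in $[-c,c]$ and Eq.~(\ref{sum}) holds for all $w>c$. If the supports lie in $[-c,c]$ but the system is non-causal, then for some $w>c$ it has strictly more intensity at $|\omega|>wq$ than the sum rule prescribes.
\end{result}

We can now compare the formalisms.

\paragraph{Kinetic theory.}
Take a classical gas of massless particles whose linearized collision operator has the five usual invariants as its kernel. Here $\phi=1$ and $V=c\cos\vartheta$, so $\nu_\infty$ is uniform on $[-c,c]$. In units of $kT/c$ the momentum has equilibrium moments $\langle|\mathbf p|\rangle=3$ and $\langle|\mathbf p|^2\rangle=12$. The unit vector $u=p_x/2$ then satisfies $PVu=c|\mathbf p|/6$ and $\langle\phi,Vu\rangle=c/2$. Hence $c_s^2=c^2/3$ and $a=3/4$, and Result~\ref{R1} gives
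\begin{equation}
I(c)=1-\ln2+\frac38\ln\frac23\simeq0.155 .
\end{equation}
This causal gas has a definite amount of intensity outside the frequency cone, \textbf{the same for every cross section}.

\paragraph{Modified Eckart's formalism.}
In a causal medium, Eq.~(\ref{mom}) requires $0\le m(q)\le c^2q^2$. If $L_{nT}\ne0$, Eq.~(\ref{mE}) violates this at large $q$.

If $L_{nT}=0$, Eq.~(\ref{FE}) gives
\[
sF_\infty(s,q)=1,\qquad sF_0(s,q)=1-\frac{m(q)}{s^2+b_1q^2}\neq1 .
\]
A causal medium with these limits would have $\nu_\infty=\delta_0$ and $\nu_0\ne\delta_0$. The sum rule would then read $I(w)=\frac12\int\ln(1-v^2/w^2)\,d\nu_0<0$, which is impossible. The formalism is therefore \textbf{not causal for any value of $L_{nT}$}. This corrects the conclusion of Ref.~\cite{BS}, and agrees with the known failure of parabolic equations at complex $q$ \cite{H1,G1}.

\paragraph{Eckart's formalism.}
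The original equations have growing modes \cite{HL}, so they do not describe stationary fluctuations. For water at $q=10^7\,\mathrm{m^{-1}}$, Ref.~\cite{BS} associates with them a width $\Delta\sim10^{34}\,\mathrm{s^{-1}}$. By Eq.~(\ref{width}), a causal line of that width can carry at most about $4\times10^{-37}$ of the intensity.

\section{Final remarks}

Causality does not leave the exterior of the frequency cone empty. It confines the two limiting line shapes to the cone, and their difference fixes the total intensity outside. The idea of Ref.~\cite{BS} holds in the form of Result~\ref{R5}, where non-causality appears as an excess over this amount.

A photon scattered in vacuum transfers $|\omega|\le cq$. The fraction $W(q,c)$ must therefore be computed from the transport equations, or obtained as the part of the static structure factor that is missing inside the cone. The proofs, however, use $c$ only as a bound on the signal speed. In a medium with a smaller maximal speed they apply to a narrower cone, part of whose exterior is accessible to scattering.

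The results have three limitations. The static susceptibility must be bounded, which excludes the vacuum pair continuum of a quantum field theory. The media that attain the bounds are linear models, and no microscopic Lagrangian is claimed for them. Finally, the sum rule is necessary in general, but its sufficiency has been proved only for relaxation systems with finitely many fields, and it concerns only the density response.

\end{document}
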